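# Breaking Ties in Finite Markets: An Exact Local Propensity Score and the Sharp Error of Its Plug-in Estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Centralized school matches ration seats with lottery numbers and screening scores. Abdulkadiroğlu, Angrist, Narita, and Pathak derive a local propensity score for such matches in a continuum economy and estimate it from realized cutoffs. This paper shows that their formula is exact in every finite deferred acceptance market when it is evaluated at suitable leave-one-out cutoffs. Their assumptions of smooth densities and distinct cutoffs are not needed. Measured against this exact score, the usual plug-in estimate has average error $O(\sqrt{S/N})$ with $N$ applicants and $S$ schools. The bound holds for all preferences, priorities, and capacities, provided tie-breaker densities vary by a bounded factor within a bandwidth. No formula based on realized cutoffs has a better worst-case rate. The plug-in score is therefore consistent uniformly over markets if and only if the number of applicants per school diverges.

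## 1 Introduction

A district that assigns seats by deferred acceptance (DA) runs many small experiments. Some applicants win a lottery, and others narrowly clear a screening cutoff. To pool these experiments, a researcher needs each applicant's chance of an offer.

Abdulkadiroğlu, Angrist, Narita, and Pathak (2021), henceforth AANP, supply this chance in the form of a *local DA propensity score*, extending the lottery-only score of Abdulkadiroğlu et al. (2017). Their Theorem 1 gives a formula for a continuum of applicants. Their Theorem 2 concerns the estimate obtained by inserting realized cutoffs into that formula. It fixes the schools and the population of types, imposes a rich-support condition, and gives no rate.

Actual matches have hundreds of programs and almost as many types as applicants. Moreover, one applicant can move the cutoffs a long way, even in a large market (Ashlagi, Kanoria, and Leshno, 2017). Later econometric work allows for random cutoffs but still relies on their convergence. Chen (2021), for example, fixes the set of schools and assumes that cutoffs approach a deterministic limit at rate $N^{-1/2}$. Such assumptions are justified by uniqueness of the stable matching in the limit economy (Azevedo and Leshno, 2016).

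This paper dispenses with the limit economy and proves three results.

1. The AANP formula is exact in every finite market if applicant $i$'s cutoffs are those of school-proposing DA run without her. All $N$ cutoff vectors can be computed with $S+1$ runs.
2. The plug-in estimate differs from the exact score by $O(\sqrt{S/N})$ on average, whether or not cutoffs converge. The bound also holds within any group of applicants, counting only its members and the schools they list. At the cost of a logarithm, it counts only applicants with assignment risk.
3. This rate is optimal, both for the plug-in estimate and for any other rule that reads the score from realized cutoffs.

The first result builds on the description of DA menus by Gonczarowski, Heffetz, and Thomas (2022). Gonczarowski and Thomas (2024) point out that realized cutoffs do not describe these menus. The second and third results measure the resulting error in assignment probabilities.

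The error bound rests on two facts about DA. First, leave-one-out cutoffs can be much stricter than realized cutoffs, but they never pass the first applicant on a waiting list. This turns an absolute error into a signed one. Second, when each applicant has two possible records, the heads of all waiting lists are located by one count per school. Both facts follow from the absence of stable improvement cycles (Erdil and Ergin, 2008). The probabilistic steps borrow the exchange argument of Bousquet and Elisseeff (2002) and the conditional information method of Steinke and Zakynthinou (2020).

Section 2 sets up the market, and Section 3 explains the choice of cutoffs in a one-school example. Section 4 states the theorems. Section 5 describes the market behind the lower bound. Proofs are in the appendix.

## 2 Offers and Cutoffs in a Finite Market

There are applicants $i=1,\dots,N$ and schools $s=1,\dots,S$ with integer capacities $q_s\ge1$. The index $0$ means unassigned. Applicant $i$'s *type* $\theta_i$ consists of a strict ranking $\succ_i$ of some schools at which she is eligible, together with a priority $\rho_{is}\in\{1,\dots,K\}$ at each.

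Her tie-breakers are $R_i\in[0,1]^V$. The first $U$ are lottery numbers and the others are *screened* tie-breakers. School $s$ uses tie-breaker $v(s)$ and favors applicants with a smaller *position*
$$\pi_{is}=\rho_{is}+R_{iv(s)}.$$

Given cutoffs $\xi=(\xi_1,\dots,\xi_S)$ and tie-breakers $r$, applicant $i$ *qualifies* at $s$ if $\rho_{is}+r_{v(s)}\le\xi_s$. Her *demand* $d_i(r,\xi)$ is her favorite listed school at which she qualifies, or $0$ if there is none. The cutoff of a matching at a full school is the largest position seated there. At any other school it is $\infty$.

When positions at each school are distinct, the following facts are standard (Roth and Sotomayor, 1990).

- **(F1)** A matching that respects capacities is stable if and only if everyone receives her demand at its cutoffs.
- **(F2)** Applicant-proposing DA gives the stable matching that is best for all applicants, and no applicant gains by misreporting her list. School-proposing DA gives the stable matching that is worst for all applicants. The latter has the smallest cutoff at every school.
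- **(F3)** The same applicants are seated in every stable matching.

Let $\mu$ be the outcome of applicant-proposing DA, and let $D_i(s)=1\{\mu(i)=s\}$. Three cutoff vectors matter.

- The *realized cutoffs* $\hat\xi$ are the cutoffs of $\mu$.
- The *leave-one-out cutoffs* $\xi^{-i}$ are those of **school-proposing** DA in the market without $i$.
- The *waiting-list cutoffs* are $\zeta_s=\min\{\pi_{js}:s\succ_j\mu(j)\}$, with $\min\emptyset=\infty$.

Let $W_i$ collect characteristics unaffected by assignment, such as potential outcomes. All probabilities below are conditional on every applicant's $(\theta_i,W_i)$. The bounds therefore also cover random sampling of applicants.

## 3 Centering the Window in Serial Dictatorship

Consider one school with $q<N$ seats and a uniformly distributed screened tie-breaker. Everyone applies and has the same priority. The realized tie-breaker cutoff is the order statistic $R_{(q)}$. Applicant $i$ sits exactly at this cutoff with probability $1/N$, and she is then admitted. Hence
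$$\lim_{\delta\to0}P\big(D_i(1)=1\ \big|\ |R_i-R_{(q)}|\le\delta\big)=1\qquad\text{for every }N.\tag{1}$$
The large-market formula gives $1/2$. Related problems caused by the last admitted applicant are studied by de Chaisemartin and Behaghel (2020) and Fort et al. (2022).

Equation (1) bears on the benchmark in the January 2021 version of AANP's Theorem 2. That benchmark takes $\delta\to0$ at fixed $N$, and the proof centers windows at realized cutoffs. So read, the benchmark equals 1 here while its estimate equals $1/2$. A different finite-market benchmark is needed.

Center $i$'s window instead at the $q$th smallest tie-breaker among the *other* applicants. This number is independent of $R_i$, and $i$ is admitted exactly when she falls below it. The local offer rate is then $1/2$ for every $N$. The next section extends this argument to any DA match.

## 4 The Finite-Market Local DA Score

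### 4.1 Assumption and Exact Formula

**Assumption 1.** The vectors $R_1,\dots,R_N$ are independent. Each applicant's lottery numbers are independent uniform variables, independent of her screened tie-breakers. Her screened tie-breakers have a joint density $f_i$ that is positive almost everywhere on $[0,1]^{V-U}$.

As in Lee (2008), $f_i$ may depend on type and potential outcomes. It need not be continuous.

The AANP formula is defined as follows. Write each finite cutoff as $\xi_s=\rho_s+\tau_s$, with $\rho_s$ an integer and $\tau_s\in[0,1)$. Put $\rho_s=\infty$ when $\xi_s=\infty$. Fix a bandwidth $\delta\in(0,1)$, and give each school on $i$'s list a label $t_s$ meaning always, conditionally, or never qualified:

- If $\rho_{is}<\rho_s$, then $t_s=\mathsf a$. If $\rho_{is}>\rho_s$, then $t_s=\mathsf n$.
- If $\rho_{is}=\rho_s$ and $s$ uses a lottery, then $t_s=\mathsf c$.
- If $\rho_{is}=\rho_s$ and $s$ is screened, then $t_s$ is $\mathsf a$, $\mathsf c$, or $\mathsf n$ according as $R_{iv(s)}$ lies below, in, or above the *window* $(\tau_s-\delta,\tau_s+\delta]$.

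Collect these labels in $T_i(\delta,\xi)$. Call $i$'s windows *separated* if they lie in $[0,1]$ and those on the same tie-breaker are disjoint.

Let $m_s$ count the screened schools $b\succ_i s$ with $t_b=\mathsf c$. For each lottery $v$, let $MID^v_s$ be the largest $\tau_b$ among schools $b\succ_i s$ with $v(b)=v$ and $t_b=\mathsf c$, or $0$ if there are none. Set $\varphi_s(\theta_i,T,\xi)=0$ if $s$ is unlisted, if $t_s=\mathsf n$, or if $t_b=\mathsf a$ for some $b\succ_i s$. Otherwise,
$$
\varphi_s(\theta_i,T,\xi)=2^{-m_s}\prod_{v\le U}(1-MID^v_s)\times
\begin{cases}
1&\text{if }t_s=\mathsf a,\\[2pt]
\dfrac{(\tau_s-MID_s^{v(s)})^+}{1-MID_s^{v(s)}}&\text{if }t_s=\mathsf c,\ v(s)\le U,\\[8pt]
1/2&\text{if }t_s=\mathsf c,\ v(s)>U.
\end{cases}\tag{2}
$$

Statements at a fixed bandwidth use a number $\kappa\ge1$ such that
$$f_i(r)\le\kappa f_i(r')\quad\text{whenever }\|r-r'\|_\infty\le\delta.\tag{3}$$
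With lotteries only, $\kappa=1$. For a continuous positive density, $\kappa$ can be taken to tend to 1 as $\delta\to0$.

**Theorem 1 (Exact local score).** *Under Assumption 1, the following hold in every finite market, for all $i$ and $s$ and almost every value of the other applicants' tie-breakers $R_{-i}$.*

*(a) The windows at $\xi^{-i}$ are separated for all small $\delta$. For every $T$ that has positive conditional probability for all small $\delta$,*
$$\lim_{\delta\to0}E\big[D_i(s)\mid R_{-i},\,T_i(\delta,\xi^{-i})=T\big]=\varphi_s(\theta_i,T,\xi^{-i}).$$

*(b) At any $\delta$ for which these windows are separated and (3) holds, the conditional expectation lies between $\varphi_s/\kappa$ and $\kappa\varphi_s$. With lotteries only, $E[D_i(s)\mid R_{-i}]=\varphi_s$.*

The formula involves neither $f_i$ nor $W_i$, so offers are locally randomly assigned given the score. Two of AANP's assumptions disappear because finite-market cutoffs are tie-breakers of other applicants. Almost surely these values are distinct, and they avoid the null set on which $f_i$ fails to be locally flat on average.

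The exact score does not require $N$ runs of the algorithm.

**Proposition 1 (One more seat).** *Let $\xi^{[t]}$ be the cutoffs of school-proposing DA with all $N$ applicants and one extra seat at school $t$, with no seat added when $t=0$. Then $\xi^{-i}=\xi^{[\mu(i)]}$ for every $i$.*

### 4.2 Estimating the Score from Realized Cutoffs

With many schools, windows may overlap, a case that AANP exclude in the limit. To cover every bandwidth, give each applicant a *twin* with the same type and new tie-breakers $R_i'$. The twin's lottery numbers are drawn afresh. Each screened tie-breaker is $R_{iv}\pm\delta$, with independent fair signs, reflected at 0 and 1 if necessary. For fixed $\xi$, define
$$\Psi_{is}(\xi)=P\big(d_i(R_i',\xi)=s\mid R_i\big),\qquad s=0,\dots,S.$$
This equals (2) whenever the windows are separated (Appendix A). Defining a score by perturbing inputs is in the spirit of Narita and Yata (2021). The *exact score* and the *plug-in score* are
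$$\psi_{is}=\Psi_{is}(\xi^{-i}),\qquad \hat\psi_{is}=\Psi_{is}(\hat\xi).$$

Consider any nonrandom set $I$ of applicants. Let $N_I$ be its size, and let $S_I\ge1$ be the number of schools listed by at least one member. Let
$$n_I=\sum_{i\in I}P\big(\hat\psi_{i\mu(i)}<1\big)$$
be the expected number of members with estimated assignment risk. Throughout, $C$ denotes a universal constant that may change from line to line.

**Theorem 2 (Error of the plug-in score).** *Suppose Assumption 1 holds and (3) holds for each $i\in I$. In every finite market and at every bandwidth,*
$$
\sum_{i\in I}\max_s E\big|\hat\psi_{is}-\psi_{is}\big|
\le C\kappa\min\Big\{\sqrt{N_IS_I},\ \sqrt{S_I(n_I+S_I)\log(2+n_I/S_I)}\Big\}.\tag{4}
$$

Three cases illustrate the bound.

- For the whole market, the average error is at most $C\kappa\sqrt{S/N}$. Every applicant may have a different type and a different tie-breaker distribution.
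- For $N_\theta$ applicants who share a list of length $L$, the average error is at most $C\kappa\sqrt{L/N_\theta}$, regardless of the rest of the market.
- For bounded $\kappa$, the error *per applicant with risk* vanishes when $n_I/S_I\to\infty$. If the number of schools is fixed and about $N\delta$ applicants have risk, this is AANP's bandwidth condition $N\delta\to\infty$.

Call an estimate $\tilde\psi_{is}$ a *cutoff rule* if it is a function of $i$, $\theta_i$, the capacities, all tie-breakers, the realized matching, and the realized cutoffs. The plug-in score is one such rule.

**Theorem 3 (The rate is optimal).** *Let $N\ge5$ and $3\le S\le N$. For every cutoff rule, there is a market with $N$ applicants, $S$ schools, a single lottery, and lists of length at most three in which*
$$\sum_i\max_sE\big|\tilde\psi_{is}-\psi_{is}\big|\ge0.003\sqrt{NS}.$$

Thus $\sqrt{S/N}$ is the minimax average error of cutoff rules when $\kappa$ is bounded, and the plug-in score attains it. Adding applicants with empty lists shows that the second term in (4) is also sharp, up to its logarithm. The exact score escapes the lower bound because it also uses the choices that other applicants list below their assigned schools.

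### 4.3 Implications for Treatment Effect Estimation

Applications use an offer from a sector $\mathcal A$, such as Grade A schools, as an instrument. Let $D_{\mathcal Ai}$, $\psi_{\mathcal Ai}$, and $\hat\psi_{\mathcal Ai}$ denote sums over $s\in\mathcal A$. Subtracting the score recenters the instrument in the sense of Borusyak and Hull (2023). The next result bounds the imbalance that remains, including when windows overlap.

**Corollary 1.** *Suppose the conditions of Theorem 2 hold for the set $I$ of all applicants, and write $n=n_I$. For any characteristics $W_i\in[0,1]$,*
$$\Big|E\sum_iW_i(D_{\mathcal Ai}-\psi_{\mathcal Ai})\Big|\le(1-\kappa^{-1})\sum_iP(\psi_{i\mu(i)}<1),$$
$$E\Big|\sum_iW_i(D_{\mathcal Ai}-\hat\psi_{\mathcal Ai})\Big|\le(1-\kappa^{-1})\,n+C\sqrt{S(n+S)\log(2+n/S)}.$$

The factor $1-\kappa^{-1}$ reflects ordinary bandwidth bias and is zero with lotteries only. The exact score adds no bias from the finiteness of the market. The plug-in score can add such a bias, as the next section shows.

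## 5 A Match That One Applicant Can Tip

Schools 1, 2, and 3 have $2m$, $m$, and $m$ seats and share one lottery. There are three types of applicant.

| Type | Number | List |
|---|---|---|
| $\alpha$ | $2m$ | $1\succ2\succ3$ |
| $\beta$ | $2m$ | $1$ |
| $\gamma$ | $m$ | $3\succ2$ |

School 1 gives everyone the same priority. School 2 prioritizes $\gamma$ over $\alpha$, and school 3 prioritizes $\alpha$ over $\gamma$.

Let $X$ be the number of $\alpha$ applicants rejected by school 1. If $X\le m$, they all go to school 2 and the $\gamma$ applicants go to school 3. If $X>m$, one of these $X+m$ applicants is unassigned. She is not of type $\gamma$, since school 2 has room for all of that type. She is therefore of type $\alpha$. Stability then forces school 3 to be filled by $\alpha$ applicants and school 2 by $\gamma$ applicants.

The cutoffs in this market do not converge. For large $m$, an $\alpha$ applicant's plug-in score at school 2 is near $1/2$ about half the time and is zero otherwise. Her unconditional offer probability tends to $1/4$. Theorem 2 would therefore be false with the unconditional probability as its benchmark.

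The error in the plug-in score is also systematic.

**Proposition 2.** *In this market, for $m\ge8$,*
$$E\sum_{i\text{ of type }\alpha}\big(\hat\psi_{i2}-D_i(2)\big)\ge0.07\sqrt m,
\qquad
E\sum_{i\text{ of type }\alpha}\big(\psi_{i2}-D_i(2)\big)=0.$$

With $S/3$ disjoint copies, the plug-in bias per applicant has order $\sqrt{S/N}$. This exceeds the usual sampling scale $N^{-1/2}$ by a factor of $\sqrt S$.

## 6 Summary and Open Questions

The local DA propensity score is an exact feature of finite matches and can be computed from $S+1$ runs of school-proposing DA. Replacing it with the plug-in score costs order $\sqrt{S/N}$ per applicant in the worst case.

Two quantitative questions remain. I do not know whether the logarithm in the second term of (4) is necessary. Also, Theorem 2 treats one school per applicant. Summing over a sector multiplies the bound by the largest number of sector schools on any list, and the best dependence on that number is not determined here. Corollary 1 has no such factor.

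# Appendix

Under Assumption 1, the positions of all applicants and twins at a school are almost surely distinct. This is taken as given below. For a set $A$ of schools, write $q(A)=\sum_{s\in A}q_s$.

## A Proofs of Theorem 1 and Proposition 1

The first lemma is the menu description of Gonczarowski, Heffetz, and Thomas (2022). A proof for schools with several seats is included for completeness.

**Lemma 1.** $\mu(i)=d_i(R_i,\xi^{-i})$.

*Proof.* Call $s$ attainable if $i$ receives $s$ when she lists only $s$. By strategy-proofness, $\mu(i)$ is her favorite attainable listed school, or $0$ if there is none.

Suppose then that she lists only $s$. If $\pi_{is}>\xi_s^{-i}$, the school-optimal matching of the others remains stable when she is added and left unassigned. By (F3), $s$ is not attainable. Conversely, if DA leaves her unassigned, its outcome is stable in the market without her and has a cutoff at $s$ below $\pi_{is}$. By (F2), $\xi_s^{-i}<\pi_{is}$. ∎

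**Proof of Theorem 1.** Fix $R_{-i}$. This fixes $\xi^{-i}$ and leaves the distribution of $R_i$ unchanged. By Lemma 1, assignment is demand at these fixed cutoffs.

Different full schools have different last admitted applicants. Their values of $\tau_s$ are therefore almost surely distinct and in $(0,1)$, so the windows are separated for small $\delta$.

With separated windows, the event $T_i(\delta,\xi^{-i})=T$ is a box in the screened coordinates. Let $V_c$ be the set of screened tie-breakers used by a school with label $\mathsf c$. For $v\in V_c$, exactly one such school uses $v$, and the corresponding side of the box is its window. The other sides form a box $J(\delta)$. As $\delta\downarrow0$, it increases to a box $J(0)$ with nonempty interior.

Cut each window at its center. This divides the event into $2^{|V_c|}$ congruent pieces, and qualification at every screened school is constant on each piece.

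Suppose first that the pieces are equally likely. Qualification at the screened schools labeled $\mathsf c$ is then decided by independent fair coins. Provided no preferred school is labeled $\mathsf a$, the applicant fails at all preferred schools using lottery $v$ exactly when $R_{iv}>MID_s^v$. Multiplying over tie-breakers gives (2). A twin faces the same fair coins and lotteries, which also proves that $\Psi$ agrees with (2) when windows are separated.

In general, the pieces are translates of one another by vectors of sup norm at most $\delta$. Under (3), each has conditional probability between $2^{-|V_c|}/\kappa$ and $\kappa2^{-|V_c|}$. This proves (b).

For (a), it suffices to show that the pieces become equally likely. Assume $V_c\ne\emptyset$, since otherwise there is one piece. Write the screened coordinates as $(y,z)$, with $y$ indexed by $V_c$. For each nondegenerate box $J$ in the $z$ coordinates with rational endpoints, put
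$$F_J(y)=\int_Jf_i(y,z)\,dz.$$
If there are no $z$ coordinates, read $F_J=f_i$. Outside a null set, $y$ is a Lebesgue point of all these functions and $0<F_J(y)<\infty$.

The vector $\tau$ of window centers is one of finitely many vectors $(R_{j_vv})_{v\in V_c}$ with $j_v\ne i$. Each has a density, so $\tau$ almost surely avoids the null set. This holds simultaneously for the finitely many choices of $V_c$.

Take rational boxes $J^-$ and $J^+$ with $J^-\subset J(\delta)\subset J^+$ for all small $\delta$. The probability of any piece, divided by $\delta^{|V_c|}$, has lower limit at least $F_{J^-}(\tau)$ and upper limit at most $F_{J^+}(\tau)$. Letting both boxes approach $J(0)$ shows that the limit is
$$\int_{J(0)}f_i(\tau,z)\,dz\in(0,\infty).$$
This is the same for every piece. ∎

**Lemma 2.** *For cutoffs $\xi$ and $\xi'$, let $A=\{s:\xi_s<\xi'_s\}$. Anyone who demands a school in $A$ at $\xi$ also demands a school in $A$ at $\xi'$.*

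*Proof.* She still qualifies at her original school. If she moves, it is to a preferred school at which she qualifies under $\xi'$ but not under $\xi$. That school is in $A$. ∎

**Proof of Proposition 1.** Let $t=\mu(i)$, and let $\nu$ be the school-optimal matching without $i$. Add a seat at $t$ and place $i$ in it, or leave her unassigned if $t=0$. By Lemma 1, the resulting matching $\nu^+$ still has cutoffs $\xi^{-i}$ and gives everyone her demand. It is therefore stable.

Let $\nu'$ be the school-optimal matching of this enlarged market, so that its cutoffs are $\xi^{[t]}$. Nobody prefers $\nu'$ to $\nu^+$. Suppose $\nu'(i)\ne t$. Then $t\neq0$ and $\xi^{[t]}_t<\pi_{it}\le\hat\xi_t$. The set $A=\{s:\xi_s^{[t]}<\hat\xi_s\}$ contains $t$, and its schools are full under $\nu'$. They hold $q(A)+1$ applicants. By Lemma 2, $\mu$ seats all of them in $A$, which is impossible.

Hence $\nu'(i)=t$. Removing $i$ and the extra seat leaves a stable matching that nobody prefers to $\nu$, so it equals $\nu$. Thus $\nu'=\nu^+$. ∎

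## B Proofs of Theorem 2 and Corollary 1

### B.1 A One-Sided Bound on the Exact Cutoffs

Let $\zeta^-$ denote cutoffs just below $\zeta$, so that a position $\pi$ qualifies at $s$ exactly when $\pi<\zeta_s$. In comparisons, $z^-$ lies below $z$ and above every smaller real number, and $\infty^-=\infty$. Lemma 2 applies to such cutoffs unchanged. Stability and Lemma 1 give
$$\hat\xi\le\zeta^-,\qquad d_i(R_i,\hat\xi)=d_i(R_i,\zeta^-)=d_i(R_i,\xi^{-i})=\mu(i).\tag{5}$$

**Lemma 3.** *For any cutoffs $\xi'$, suppose $A=\{s:\zeta_s^-<\xi'_s\}$ is nonempty. Then every school in $A$ is full under $\mu$, and some applicant $j$ with $\mu(j)\notin A$ demands a school in $A$ at $\xi'$.*

*Proof.* Each $s\in A$ has $\zeta_s<\infty$ and is therefore full. Let $w_s$ be the applicant whose position is $\zeta_s$.

Suppose $\mu(w_s)\in A$ for all $s\in A$. Then the map $s\mapsto\mu(w_s)$ has a cycle. The applicants $w_s$ along it are distinct, since they attend distinct schools. Move each of them to $s$. Enrollments are unchanged and these applicants gain. Each school on the cycle admits the first applicant on its waiting list, and no waiting list gains a member, so the new matching is stable. This contradicts (F2).

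Hence $\mu(w_s)\notin A$ for some $s\in A$. At $\xi'$, applicant $w_s$ qualifies at $s$, so she demands a school she prefers to $\mu(w_s)$. She fails at that school under $\zeta^-$, so it lies in $A$. ∎

**Lemma 4.** *$\xi^{-i}\le\zeta$ for every $i$.*

*Proof.* Suppose $\xi_s^{-i}>\zeta_s$. Replace $i$ by a newcomer who lists only $s$ and has an unused position strictly between these two numbers. By Lemma 1, DA seats the newcomer at $s$.

Let $\xi'$ be the realized cutoffs of the new market, and let $A=\{t:\zeta_t^-<\xi'_t\}$. This set contains $s$. By Lemmas 2 and 3, at least $q(A)+1$ original applicants demand schools in $A$ at $\xi'$. At least $q(A)$ of them remain in the new market. Together with the newcomer, they exceed the capacity of $A$. ∎

### B.2 Making Applicants and Twins Exchangeable

If $R_i$ were uniform on the cube, the distribution $Q$ of $(R_i,R_i')$ would be symmetric. This is clear for lottery coordinates. For a screened coordinate, take $y$ uniform on $\mathbb R/2\mathbb Z$. The pair $(y,y\pm\delta)$ is exchangeable, and folding this circle onto $[0,1]$ gives the reflected step. The actual distribution of $(R_i,R_i')$ is $f_i(r)Q(dr,dr')$, where $f_i$ is evaluated at the screened coordinates.

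Independently for each $i\in I$, declare $i$ *active* with probability
$$\min\{1,f_i(R_i')/f_i(R_i)\}\ge1/\kappa.$$
Let $\chi_i$ indicate this event. Applicants outside $I$ are inactive. On $\{\chi_i=1\}$, the pair has the symmetric measure $\min\{f_i(r),f_i(r')\}\,Q(dr,dr')$.

Let $\mathcal P$ specify who is active, the unordered pair $\{R_i,R_i'\}$ of each active applicant, and the tie-breakers of everyone else. Call these tie-breaker vectors, with their types attached, *records*. Order each pair lexicographically. Let $\epsilon_i=1$ if the first record is the real one and $\epsilon_i=-1$ otherwise. Given $\mathcal P$, these are independent fair signs.

For fixed functions $\phi_i:\{0,\dots,S\}\to[0,1]$, define
$$G(\xi)=\sum_{i\in I}\chi_i\big[\phi_i(d_i(R_i,\xi))-\phi_i(d_i(R_i',\xi))\big]=\sum_{i\text{ active}}\epsilon_iu_i(\xi).$$
The functions $u_i$ take values in $[-1,1]$ and are determined by $\mathcal P$.

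**Lemma 5.** *Suppose $\phi_i(s)=1\{s\notin B_i\}$, where $B_i$ is an initial segment of $i$'s list. Then $E\sup_\xi|G(\xi)|\le C\sqrt{N_IS_I}$.*

*Proof.* Represent a record of $i$ by a point $y\in\mathbb R^{S_I}$. Set $y_b$ equal to its position at $b$ for $b\in B_i$, and to $K+3$ otherwise. Cap all cutoffs at $K+2$, which does not affect demand. The record's demand lies outside $B_i$ exactly when $y$ exceeds $\xi$ in every coordinate.

Upper orthants in $\mathbb R^{S_I}$ have VC dimension $S_I$. For any $M$ fixed points and any class of sets $O$ with VC dimension $d$,
$$E\sup_O\Big|\sum_j\epsilon_j1\{y_j\in O\}\Big|\le C\sqrt{Md}$$
(Vershynin, 2018, Section 8.3). Apply this bound given $\mathcal P$, once to the first records and once to the second records. ∎

### B.3 Counting Only Applicants with Risk

**Lemma 6.** *For arbitrary $\phi_i$, both $E|G(\hat\xi)|$ and $E|G(\zeta^-)|$ are at most*
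$$C\sqrt{S_I(n_I+S_I)\log(2+n_I/S_I)}.$$

*Proof.* The argument encodes the cutoffs by a few integers and bounds the entropy of this code.

*Step 1: one count per school determines $\zeta$.* For each school, define
$$\Delta_s=\sum_i\chi_i\big[1\{d_i(R_i',\zeta^-)=s\}-1\{\mu(i)=s\}\big].$$
This vanishes at schools that no member of $I$ lists.

Fix $\mathcal P$. Give weight 1 to each record of an active applicant and weight 2 to the record of an inactive applicant. Let $\Lambda_s(\xi)$ be the total weight demanding $s$ at $\xi$. This function does not depend on the signs. By (5),
$$\Lambda_s(\zeta^-)=2|\mu^{-1}(s)|+\Delta_s.$$

Suppose two sign vectors give $(\zeta,\Delta)$ and $(\tilde\zeta,\tilde\Delta)$, and that $A=\{s:\zeta_s<\tilde\zeta_s\}$ is nonempty. Lemmas 2 and 3 give
$$2q(A)+\sum_{s\in A}\Delta_s=\sum_{s\in A}\Lambda_s(\zeta^-)<\sum_{s\in A}\Lambda_s(\tilde\zeta^-)\le2q(A)+\sum_{s\in A}\tilde\Delta_s.$$
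Thus $\Delta\ne\tilde\Delta$. The same argument applies with the two sign vectors exchanged, so $\mathcal P$ and $\Delta$ determine $\zeta$.

*Step 2: recovering $\hat\xi$.* Let $g_s$ count the twins of active applicants who demand $s$ at $\zeta^-$ but do not qualify there at $\hat\xi$. Put $g=\sum_sg_s$.

At a full school $s$, sort the records that demand $s$ at $\zeta^-$ from the largest position to the smallest. The first $g_s$ are twins, and the next has position $\hat\xi_s$.

Let the code $\Gamma$ list $\Delta_s$, $g_s$, and whether $s$ is full, for each of the $S_I$ schools listed by members of $I$. Given $\mathcal P$, the code determines $\zeta$ and $\hat\xi$ at these schools. It therefore determines the vectors $u(\zeta^-)$ and $u(\hat\xi)$.

The code also identifies $g$ records as twins, which fixes $g$ signs. Its conditional probability is thus at most $2^{-g}$. Writing $H=H(\Gamma\mid\mathcal P)$ for conditional entropy in natural logarithms, we obtain
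$$Eg\le H/\log2.\tag{6}$$

*Step 3: the entropy is small.* Let $\hat n$ count the active applicants whose two records have different demands at $\hat\xi$. Then
$$E\hat n\le\sum_{i\in I}E\big(1-\hat\psi_{i\mu(i)}\big)\le n_I.$$
An active applicant's twin who is not counted in $g$ has the same demand at $\hat\xi$ and $\zeta^-$. Hence
$$\|u(\hat\xi)\|_2^2\le\hat n,\qquad\|u(\zeta^-)\|_2^2\le\hat n+g,\qquad\sum_s|\Delta_s|\le2(\hat n+g).\tag{7}$$

A nonnegative integer variable with mean $a$ has entropy at most $1+\log(1+a)$, by comparison with the geometric distribution. The code consists of $2S_I$ such variables, namely $|\Delta_s|$ and $g_s$, together with $2S_I$ bits. Put $x=H/S_I$, which is finite. By (6) and (7), the average mean of the integer variables is at most $n_I/S_I+2.2x$. Subadditivity of entropy and concavity give
$$x\le\log4+2+2\log(1+n_I/S_I)+2\log(1+2.2x).$$
Since $2\log(1+2.2x)\le x/2+3$ for $x\ge0$, it follows that
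$$H\le S_I\big[14+4\log(1+n_I/S_I)\big].\tag{8}$$

*Step 4: conclusion.* For a fixed vector $u$, put $Z(u)=\sum_i\epsilon_iu_i/\|u\|_2$, with $Z(0)=0$. This variable is sub-Gaussian with variance proxy 1, so $Ee^{Z(u)^2/4}\le\sqrt2$.

Now let $u$ be $u(\hat\xi)$ or $u(\zeta^-)$. Given $\mathcal P$, this vector is constant on each event $\{\Gamma=c\}$. Jensen's inequality yields
$$E\big[Z(u)^2\mid\mathcal P,\Gamma=c\big]\le4\log\frac{\sqrt2}{P(\Gamma=c\mid\mathcal P)}.$$
Averaging gives $EZ(u)^2\le4H+2$. By Cauchy–Schwarz, (6), and (7),
$$E|G|=E\big[|Z(u)|\,\|u\|_2\big]\le\sqrt{(4H+2)(n_I+1.5H)}.$$
Substituting (8) proves the lemma. ∎

### B.4 Completing the Proofs

**Proof of Theorem 2.** For each $i\in I$, choose $s_i$ to maximize $E|\hat\psi_{is}-\psi_{is}|$. This choice is nonrandom. The indicator of demanding $s_i$ is the difference of at most two functions of the form $1\{d_i\notin B_i\}$, where $B_i$ is an initial segment of $i$'s list. It suffices to treat one such function $\phi_i$ for each applicant. Write
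$$a_i=\phi_i(d_i(R_i',\hat\xi)),\quad b_i=\phi_i(d_i(R_i',\xi^{-i})),\quad z_i=\phi_i(d_i(R_i',\zeta^-)),\quad h_i=\phi_i(\mu(i)).$$
Scores are averages over the twin, so the contribution of $\phi_i$ to the error is at most
$$E|a_i-b_i|\le\kappa E\big[\chi_i|a_i-b_i|\big].$$

Failing at every school in $B_i$ is a nonincreasing function of the cutoffs. By (5), $a_i\ge z_i$. By Lemma 4, and because no twin ties with $\zeta$, we also have $b_i\ge z_i$. Therefore
$$|a_i-b_i|\le a_i+b_i-2z_i.$$

The vector $\xi^{-i}$ is independent of $(R_i,R_i',\chi_i)$. Exchanging the two records on $\{\chi_i=1\}$ and using (5) gives $E[\chi_ib_i]=E[\chi_ih_i]$. Consequently,
$$
\sum_{i\in I}E|a_i-b_i|
\le\kappa\sum_{i\in I}E\Big[\chi_i\big(2(h_i-z_i)-(h_i-a_i)\big)\Big]
=\kappa\,E\big[2G(\zeta^-)-G(\hat\xi)\big].
$$
Lemma 5 gives the first bound in (4), and Lemma 6 gives the second. ∎

**Proof of Corollary 1.** Take $\phi_i(s)=W_i1\{s\in\mathcal A\}$. Each summand in the corollary is the conditional expectation, given all real tie-breakers, of
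$$\phi_i(d_i(R_i,\xi))-\phi_i(d_i(R_i',\xi)),$$
with $\xi=\xi^{-i}$ or $\xi=\hat\xi$. Split this difference according to whether $i$ is active.

The inactive part has expected absolute value at most $(1-\kappa^{-1})P(d_i(R_i',\xi)\ne\mu(i))$. For $\xi=\xi^{-i}$, the active part has mean zero by exchangeability. For $\xi=\hat\xi$, the active parts sum to $G(\hat\xi)$, and Lemma 6 applies. ∎

## C Proofs of Theorem 3 and Proposition 2

In the market of Section 5,
$$p_k:=P(X=k)=\binom{2m}{k}^2\Big/\binom{4m}{2m}.$$
The inequalities $\binom{2m}m\ge4^m/(2\sqrt m)$ and $\binom{4m}{2m}\le16^m/\sqrt{2\pi m}$ give $p_m\ge0.6/\sqrt m$.

Let $R_{(1)}<\dots<R_{(4m)}$ be the lottery numbers of the applicants to school 1. These order statistics are independent of which applicants hold them, and $ER_{(j)}=j/(4m+1)$.

**Proof of Theorem 3.** Call the market of Section 5 version I. Version II is the same except that the $\gamma$ applicants list only school 3.

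Let $\mathcal E$ be the event that $X=m$ and the holder of $R_{(2m+1)}$ has type $\beta$. Its probability is $p_m/2$. On $\mathcal E$, both versions produce the same matching and cutoffs. A cutoff rule therefore gives each $\alpha$ applicant the same estimate in both.

On $\mathcal E$, remove one of the $m$ applicants $i$ of type $\alpha$ seated at school 1. Her seat goes to the holder of $R_{(2m+1)}$, and the same $m$ applicants of type $\alpha$ remain rejected there.

- In version I, the school-optimal matching fills school 2 with $\gamma$ applicants and school 3 with the rejected $\alpha$ applicants. Hence $\psi_{i2}=0$.
- In version II, (F3) requires the $\gamma$ applicants to fill school 3. The rejected $\alpha$ applicants then fill school 2. Hence $\psi_{i2}\ge R_{(3m+1)}-R_{(2m+1)}$, and this lower bound has mean $m/(4m+1)\ge1/5$.

By the triangle inequality, the expected errors at school 2, summed over $\alpha$ applicants and over the two versions, total at least
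$$m\cdot\frac{p_m}{2}\cdot\frac15\ge0.06\sqrt m.$$

Now take $k=\min\{\lfloor S/3\rfloor,\lfloor N/5\rfloor\}\ge S/10$ disjoint copies, with $m=\lfloor N/(5k)\rfloor\ge N/(10k)$. Remaining applicants list no schools, and remaining schools are unlisted. The preceding bound applies to each copy whatever the versions of the others. Averaging over the $2^k$ combinations, some market has total error at least
$$0.03\,k\sqrt m\ge0.003\sqrt{NS}.\qquad∎$$

**Proof of Proposition 2.** The equality follows from Theorem 1(b). For the inequality, condition on $X$.

- If $X>m$, every $\alpha$ applicant has $\hat\psi_{i2}=D_i(2)=0$.
- If $X<m$, school 2 has an empty seat, so $\hat\psi_{i2}=1-R_{(2m)}$. This has mean above $1/2$. The scores of the $\alpha$ applicants sum to at least $m$ in expectation, while their offers sum to $X$.
- If $X=m$, the rejected $\alpha$ applicants' numbers are, given $R_{(2m)}$, independent and uniform above $R_{(2m)}$. Their maximum sets the cutoff at school 2. The expected sum of scores is at least $m\cdot m/(m+1)\ge m-1$, while offers sum to $m$.

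The expected difference is thus at least $E(m-X)^+-p_m$. The identity $(2m-k)^2p_k=(k+1)^2p_{k+1}$ gives
$$4m(m-k)p_k=(k+1)^2p_{k+1}-k^2p_k.$$
Summing over $k<m$ yields $E(m-X)^+=mp_m/4$. For $m\ge8$, the expected difference is therefore at least $(m/4-1)p_m\ge mp_m/8\ge0.07\sqrt m$. ∎
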